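\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\TV{\mathrm{TV}}
\def\KL{\mathrm{KL}}
\def\htheta{\hat{\theta}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}

\title{Beyond SURE: When Can the Error of a Tuned Estimator Be Estimated?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein's unbiased risk estimator reports the error of a smooth estimator under normal noise. The report is biased once the estimator is tuned on the data, and for most distributions and losses no such formula is available. We determine when the error can be estimated nonetheless. For independent observations from a compact family of overlapping distributions, and any continuous loss, the minimax accuracy in estimating the realized error of an \emph{arbitrary} estimator converges to an explicit constant: the least worst-case bias in estimating risk from a \emph{single} observation. Thus, to first order, tuning and discontinuity cost nothing. The constant is zero whenever mixtures from the family are identifiable, as for Poisson data or Cauchy noise. In these cases one can choose among $e^{o(\sqrt n)}$ arbitrary estimators with vanishing excess optimism and asymptotically oracle error. The constant is positive for binomial data, where we compute it. For additive noise with a positive density and finite variance, unrestricted means, and squared loss, we prove a dichotomy: the error of every estimator can be consistently estimated if and only if the characteristic function of the noise has no simple real zero.
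\end{abstract}

\section{Introduction}

Suppose that we observe $Y=(Y_1,\ldots,Y_n)$ with independent coordinates
\begin{equation}
\label{eq:model}
Y_i \sim P_{\theta_i}, \quad i=1,\ldots,n.
\end{equation}
Here $\{P_t : t\in\Theta\}$ is a known family of distributions on a space $\cY$, and $\theta\in\Theta^n$ is fixed and unknown. Fixed-design regression, linear or generalized, has this form whether or not the mean is correctly modeled. An \emph{estimator} is any measurable map $\htheta:\cY^n\to\cA^n$, where $\cA$ is a set of possible predictions. Given a loss $\ell$, its \emph{realized error} is
\begin{equation}
\label{eq:loss}
L(\theta,\htheta(Y)) = \frac1n\sum_{i=1}^n \ell(\theta_i,\htheta_i(Y)).
\end{equation}
When $\ell(t,a)$ is the expected loss of the prediction $a$ on a fresh draw from $P_t$, this is the test error of the fit in hand.

\subsection{Unbiased error estimates and parameter tuning}

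For normal data, squared loss, and weakly differentiable $\htheta$, Stein's unbiased risk estimator (SURE) has the same mean as \eqref{eq:loss} \citep{stein}. \citet{tr} studied what happens when SURE is minimized over a family of estimators. They called the bias of the minimum the \emph{excess optimism}, showed that it bounds the gap to the oracle risk, and analyzed it for shrinkage and subset regression.

Two obstacles limit this program. First, tuned estimators are typically discontinuous, so Stein's formula does not apply to them. Second, for other distributions and losses, it is hard to find an unbiased error estimate even before tuning. The last section of \citet{tr} raises the second problem for the losses of \citet{efron} and for exponential families, and leaves it open.

\subsection{When can the error be estimated?}

We ask whether any method can overcome both obstacles. For $M\ge1$, define
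\begin{equation}
\label{eq:minimax}
\cE_n(M) = \sup_{\htheta_1,\ldots,\htheta_M}\ \inf_{T_1,\ldots,T_M}\ \sup_{\theta\in\Theta^n}\
\E_\theta \max_{s\le M}\big|T_s(Y)-L(\theta,\htheta_s(Y))\big|.
\end{equation}
The outer supremum is over all families of $M$ estimators, and the statistics $T_s$ may depend on the family. The case $M=1$ already covers tuning by any method over any set, since the tuned procedure is a single estimator. Larger $M$ concerns whether there is a good criterion to tune by. In \eqref{eq:minimax}, each estimator is run on the actual data, with nothing held out and no noise added.

\subsection{Summary of contributions}

\begin{itemize}
\item In Section \ref{sec:formula}, we show that $\cE_n(1)$ converges to a constant $b$ defined by the problem with one observation, and that $\limsup\cE_n(M_n)\le 2b$ when $\log M_n=o(\sqrt n)$ (Theorem \ref{thm:main}).
\item In Section \ref{sec:examples}, we show that $b=0$ for many standard models, under every continuous loss. For binomial data we compute $b$, which is positive.
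\item In Section \ref{sec:additive}, we treat additive noise with unrestricted means, and characterize the positive noise densities under which squared error can be estimated (Theorem \ref{thm:additive}).
\item In Section \ref{sec:refit}, we give an explicit procedure for identifiable models. The number of refits it needs does not depend on $n$ (Theorem \ref{thm:refit}).
\item In Section \ref{sec:discussion}, we show that neither the overlap condition nor the condition on $M_n$ can be dropped from Theorem \ref{thm:main}.
\end{itemize}

\subsection{Related work}

In the normal model, \citet{cad} bound excess optimism for finite families of linear smoothers, \citet{bz} give oracle inequalities for SURE over finite families of Lipschitz estimators, and \citet{mh} extend Stein's formula to piecewise Lipschitz ones. Unbiased risk estimates for other distributions appear in \citet{hudson}, \citet{ah}, and \citet{rs}. The last two use the logarithmic derivative of the characteristic function, which also underlies Theorem \ref{thm:additive}. For finite alphabets, \citet{ovw} study unbiased loss estimates and their concentration for sliding-window denoisers. Unbiasedness alone does not settle our question, as Section \ref{sec:discussion} shows.

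Another line of work handles general estimators by perturbing or splitting the data \citep{breiman,ye,tian,olt,thinning,clp}. Its assumption-free guarantees concern the error of the estimator on the perturbed data, and they rely on special decompositions of the data distribution. We know of no earlier characterization of the models in which \eqref{eq:minimax} vanishes, or of its limit when it does not.

Several ideas in our proofs are borrowed. The duality between bias and pairs of indistinguishable priors is standard for separable functionals \citep{pw}, and \citet{barber} uses the same obstruction for binary regression. Revealing a few coordinates of the parameter, and comparing two posterior draws with one observation removed, comes from the pinning and cavity methods \citep{montanari,ckpz}. Lemma \ref{lem:influence} is modeled on the classical $\sqrt n$ bound for the total influence of a monotone Boolean function \citep{odonnell}.

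\section{An exact formula for the minimax error}
\label{sec:formula}

\subsection{Reduction to a single observation}

We write $\TV(P,Q)=\sup_A|P(A)-Q(A)|$, and make two assumptions. Neither concerns the estimators.

\begin{assumption}
\label{ass:regular}
The spaces $\Theta$ and $\cA$ are compact metric spaces, the loss $\ell:\Theta\times\cA\to[0,1]$ is continuous, and $t\mapsto P_t$ is continuous in total variation.
\end{assumption}

\begin{assumption}
\label{ass:overlap}
There are a probability measure $\nu$ on $\cY$ and a constant $\kappa$ such that $\nu\ll P_t$ and $\int (d\nu/dP_t)^2\,dP_t\le\kappa$ for all $t\in\Theta$.
\end{assumption}

Assumption \ref{ass:overlap} says that the distributions overlap. It holds if their densities are bounded below on a common set of positive measure.

Consider now one observation $Y_1\sim P_t$. A measurable rule $a:\cY\to\cA$ has risk $R_a(t)=\E_t\,\ell(t,a(Y_1))$. The least bias with which such risks can be estimated is
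\begin{equation}
\label{eq:b}
b = \sup_{a}\ \inf_{g\ \mathrm{bounded}}\ \sup_{t\in\Theta}\ \big|\E_t\, g(Y_1)-R_a(t)\big|.
\end{equation}
Our main result follows. Its proof, like the others not given in the text, is in the appendix.

\begin{theorem}
\label{thm:main}
Under Assumptions \ref{ass:regular} and \ref{ass:overlap},
\[
\lim_{n\to\infty}\cE_n(1)=b.
\]
Moreover, if $\log M_n=o(\sqrt n)$, then $\limsup_{n\to\infty}\cE_n(M_n)\le 2b$. In particular, $\cE_n(M_n)\to0$ if and only if $b=0$.
\end{theorem}

\begin{remark}[\textbf{Coordinatewise rules are the hardest}]
The lower bound uses only estimators of the form $\htheta_i(Y)=a(Y_i)$. The theorem therefore says that no estimator, however it searches over models or couples the observations, is harder to assess than the worst coordinatewise rule.
\end{remark}

\begin{remark}[\textbf{Excess optimism and the oracle}]
Suppose that $b=0$ and $\log M_n=o(\sqrt n)$. Let $T_s$ attain the infimum in \eqref{eq:minimax} up to $o(1)$, let $\hat s$ minimize $T_s(Y)$, and write $L_s=L(\theta,\htheta_s(Y))$. Then
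\[
\E|L_{\hat s}-T_{\hat s}|\to0
\quad\text{and}\quad
\E L_{\hat s}\le \E\min_s L_s+o(1),
\]
uniformly over $\theta$ and over the family. The first statement makes the excess optimism of this criterion vanish. The second compares it with an oracle that sees the realized errors.
\end{remark}

For a prior $G$ on $\Theta$, write $P_G=\int P_t\,dG(t)$. The constant $b$ has a dual form.

\begin{lemma}
\label{lem:dual}
Under Assumption \ref{ass:regular}, $2b$ is the supremum of $\int R_a\,d(G-G')$ over all rules $a$ and all priors with $P_G=P_{G'}$. Further, for each $\epsilon>0$ there is a $\lambda<\infty$ such that, for all $a$, $G$, $G'$,
\begin{equation}
\label{eq:dual}
\int R_a\,d(G-G')\le 2b+2\epsilon+2\lambda\,\TV(P_G,P_{G'}).
\end{equation}
\end{lemma}

\subsection{Interlude: the influence of one observation}

By the minimax theorem, we may give $\theta$ a prior, but we must allow any dependence among its coordinates. The next lemma holds for every prior. Here $Y_{-i}$ denotes $Y$ without its $i$th coordinate.

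\begin{lemma}
\label{lem:influence}
Let $\theta$ have a finitely supported prior, and let $U$ be a function of $\theta$ taking at most $N$ values. Write $\pi(\cdot|Y)$ and $\pi(\cdot|Y_{-i})$ for its conditional laws. Under Assumption \ref{ass:overlap},
\[
\frac1n\sum_{i=1}^n\E\,\TV\big(\pi(\cdot|Y),\pi(\cdot|Y_{-i})\big)\le \sqrt{2\log N+4}\,\Big(\frac{\kappa}{n}\Big)^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $F(u,y)=-\log\pi(u|y)$. Since $\P(F(U,Y)>x)\le Ne^{-x}$, we have $\E F(U,Y)^2\le(\log N+2)^2$. Let $Y^{(i)}$ be $Y$ with its $i$th coordinate replaced by an independent $V\sim\nu$, and let $w_i=(d\nu/dP_{\theta_i})(Y_i)$. Conditioning on $(Y,V)$ gives the first equality below, and conditioning on $\theta$ gives the second:
\[
\E\,\KL\big(\pi(\cdot|Y)\,\|\,\pi(\cdot|Y^{(i)})\big)=\E F(U,Y^{(i)})-\E F(U,Y)=\E\big[F(U,Y)(w_i-1)\big].
\]
Given $\theta$, the $w_i$ are independent, with mean one and variance at most $\kappa$. By Cauchy--Schwarz, the sum over $i$ is at most $(\log N+2)\sqrt{\kappa n}$. Pinsker's and Jensen's inequalities then bound the average of $\E\,\TV(\pi(\cdot|Y),\pi(\cdot|Y^{(i)}))$ by half the claimed quantity.

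Now $\pi(\cdot|Y^{(i)})$ is a function of $(Y_{-i},V)$, and $\pi(\cdot|Y_{-i})=\E[\pi(\cdot|Y)\,|\,Y_{-i},V]$. By convexity, the same bound holds for the average of $\E\,\TV(\pi(\cdot|Y_{-i}),\pi(\cdot|Y^{(i)}))$. The triangle inequality completes the proof.
\end{proof}

The lemma is used as follows. Let $U$ reveal a small random sample of the coordinates of $\theta$. Together with $Y$, this nearly determines the average \eqref{eq:loss}, whatever the estimator. By Lemma \ref{lem:influence}, $U$ is nearly independent of a typical $Y_i$ given $Y_{-i}$. So two typical values of $U$ give two conditional priors for $\theta_i$ under which $Y_i$ has nearly the same law. By \eqref{eq:dual}, the errors they predict differ by at most about $2b$.

\section{Particular models}
\label{sec:examples}

\subsection{Identifiable models}

Call the model \emph{identifiable} if $P_G=P_{G'}$ implies $G=G'$. By Lemma \ref{lem:dual}, we then have $b=0$ for every loss allowed by Assumption \ref{ass:regular}.

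\begin{proposition}
\label{prop:identifiable}
Each of the following families is identifiable and continuous in total variation, and satisfies Assumption \ref{ass:overlap} with a measure $\nu$ equivalent to every $P_t$.
\begin{enumerate}
\item[(i)] A natural exponential family on $\R$ whose support has a limit point or equals $\{0,1,2,\ldots\}$, with $\Theta$ a compact interval in the interior of the natural parameter space.
\item[(ii)] A location family on $\R$ with a continuous positive density, with $\Theta$ compact.
\item[(iii)] Pairs of independent $N(\mu,v)$ draws, with $t=(\mu,v)$ in a compact subset of $\R\times(0,\infty)$.
\end{enumerate}
\end{proposition}

Case (i) covers Poisson, negative binomial and gamma regression, under the deviance for example. Case (ii) needs no moments. In case (iii), every unit has its own unknown variance, and the estimator may use both replicates.

\subsection{Binary and binomial data}

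Let $P_t$ be binomial with $r\ge1$ trials and success probability $t$. Let $\ell(t,a)=t-2ta+a^2$, the expected squared error of $a$ on one new trial. This is the Brier score when $\cA=[0,1]$, and the misclassification rate when $\cA=\{0,1\}$.

\begin{proposition}
\label{prop:binomial}
If $\Theta\subset(0,1)$ is a closed interval of length $2c$, then for either choice of $\cA$,
\[
\lim_{n\to\infty}\cE_n(1)=c^{\,r+1}.
\]
\end{proposition}

Thus no correction to the training error is consistent for all estimators with binary data. The obstruction shrinks by more than half with each additional trial.

\section{Additive noise with unrestricted means}
\label{sec:additive}

We now drop compactness. Let $Y=\theta+Z$, where $\theta\in\R^n$ and the $Z_i$ are i.i.d.\ with a known density $f$, mean zero, and variance $\sigma^2<\infty$. Let $L=\|\htheta(Y)-\theta\|_2^2/n$. Since $L$ is unbounded, we measure accuracy relative to the root mean squared residual $\rho(Y)=\|Y-\htheta(Y)\|_2/\sqrt n$, and define
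\[
\cE_n^{\mathrm{add}}=\sup_{\htheta}\ \inf_T\ \sup_{\theta\in\R^n}\ \E_\theta\,\frac{|T(Y)-L|}{1+\rho(Y)}.
\]

\begin{theorem}
\label{thm:additive}
Assume that $f>0$ almost everywhere, and let $\phi(\omega)=\E e^{\mathrm{i}\omega Z_1}$. If $\phi'(\omega)=0$ at every real zero $\omega$ of $\phi$, then $\cE_n^{\mathrm{add}}\to0$. Otherwise,
\[
\liminf_{n\to\infty}\cE_n^{\mathrm{add}}\ \ge\ \tfrac12\sup\{|\phi'(\omega)|:\phi(\omega)=0\}\ >\ 0.
\]
\end{theorem}

\begin{remark}[\textbf{Both sides of the dichotomy}]
The condition holds for Laplace and logistic noise, and for Student noise with finite variance, where $\phi$ has no zeros. It also holds for normal plus triangular noise, where all zeros are double. It fails for normal plus uniform noise. It also fails for an equal mixture of $N(-\mu,1)$ and $N(\mu,1)$, however small $\mu>0$ is, since then $\phi(\omega)=\cos(\mu\omega)e^{-\omega^2/2}$. By Proposition \ref{prop:identifiable}, these two failures disappear when the means and predictions lie in a fixed bounded interval.
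\end{remark}

\section{Estimating the error by refitting}
\label{sec:refit}

The statistics in Theorems \ref{thm:main} and \ref{thm:additive} come from a minimax argument. Here we give an explicit one, for identifiable models in which each $P_t$ has a density $f_t$ with respect to $\nu$. This includes all models in Proposition \ref{prop:identifiable}.

Fix $\epsilon>0$. Choose a set $\cX\subset\Theta$ of $m$ points and a continuous partition of unity $(\chi_x)_{x\in\cX}$ such that $\chi_x(t)>0$ implies $\int|f_t-f_x|\,d\nu\le\epsilon$ and $\max_a|\ell(t,a)-\ell(x,a)|\le\epsilon$. By identifiability and the Hahn--Banach theorem, there are bounded $g_x$ with $|\E_t\,g_x(Y_1)-\chi_x(t)|\le\epsilon/m$ for all $t$. Choose $A$ with $\int(f_x-A)_+\,d\nu\le\epsilon$ for all $x\in\cX$, and set
\[
k(y',y,a)=\sum_{x\in\cX}g_x(y')\,\ell(x,a)\min\{f_x(y),A\}.
\]
Adding the four approximation errors gives, for all $t$,
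\begin{equation}
\label{eq:kernel}
\int\max_a\big|\E_t\,k(Y_1,y,a)-\ell(t,a)f_t(y)\big|\,d\nu(y)\le4\epsilon.
\end{equation}
Let $J=\lceil m/\epsilon\rceil$ and $K=1+\|k\|_\infty^2/\epsilon^2$. For $n>K$, the procedure is as follows.
\begin{enumerate}
\item Draw $R$ uniformly from $\{0,\ldots,J-1\}$, and set $Y^0=Y$. For $j=1,\ldots,R$, form $Y^j$ from $Y^{j-1}$ by replacing each coordinate, independently with probability $K/n$, by a fresh draw from $\nu$. Let $I_j$ be the set of replaced coordinates.
\item Compute $a^j=\htheta(Y^j)$, and let $z^j\in\R^{n\times m}$ have entries $\ell(x,a^j_i)/\sqrt n$. For $j\ge1$, let $S_j$ be $K^{-1}\sum_{i\in I_j}k(Y_i^{j-1},Y_i^j,a_i^j)$, clipped to $[0,1]$.
\item Start from $v=0$. For $j=R,\ldots,1$, update $v\leftarrow v+(S_j-\langle z^j,v\rangle)z^j/m$. Report $T=\langle z^0,v\rangle$.
\end{enumerate}

\begin{theorem}
\label{thm:refit}
Under Assumptions \ref{ass:regular} and \ref{ass:overlap} and the conditions of this section,
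\[
\limsup_{n\to\infty}\ \sup_{\htheta}\ \sup_{\theta}\ \E_\theta\big|T-L(\theta,\htheta(Y))\big|\le\sqrt{7\epsilon}+\epsilon.
\]
\end{theorem}

The estimator cannot tell which coordinates were replaced, so the discarded values serve as a test set for the refit $a^j$. Step 3 is the Widrow--Hoff rule, and it extrapolates from the errors of the refits to the error of the actual fit. Our analysis of that step follows \citet{clw}.

\section{Discussion}
\label{sec:discussion}

We have shown that, when the distributions overlap, the possibility of estimating the error of a tuned estimator is decided by a single observation. We close with the limits of this principle.

\subsection{The hypotheses cannot be dropped}

Both examples below use Shannon's random codes, with $\cA=\Theta$ and $\ell(t,a)=1\{a\ne t\}$.

\begin{proposition}
\label{prop:counter}
(i) Let $\Theta=\cY=\{1,2,3\}$, with $P_t$ uniform on the two labels other than $t$. For every $n$, the risk of every estimator has an unbiased estimate, so $b=0$. Yet $\liminf\cE_n(1)\ge1/(4e)$.

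(ii) Let $\Theta=\{0,1\}$, and let $Y_i$ equal $\theta_i$ or be missing, each with probability $1/2$. Both assumptions hold and $b=0$. Yet $\liminf\cE_n(\lceil2^{c\sqrt n}\rceil)>0$ for every $c>0$.
\end{proposition}

In (i), any two of the distributions overlap, but not all three.

\subsection{Open questions}

Our results are first order: they give accuracy $o(1)$ per observation, and are not informative about excess risks that themselves vanish quickly. We have not found the optimal rates. When $b>0$, we give no efficient procedure attaining $b$, and for growing $M_n$ we determine \eqref{eq:minimax} only up to a factor of two. A characterization for models without overlap also remains open.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:dual}}

We have $|R_a(t)-R_a(t')|\le\max_{a'}|\ell(t,a')-\ell(t',a')|+\TV(P_t,P_{t'})$. By the Arzel\`a--Ascoli theorem, the set of risk functions has a finite $\epsilon/2$-net in $C(\Theta)$. For each member of the net, choose a bounded $g$ with bias at most $b+\epsilon/2$, and let $\lambda$ bound all of these $g$. Every $R_a$ is then uniformly within $b+\epsilon$ of $t\mapsto\E_t\,g(Y_1)$ for some $g$ with $|g|\le\lambda$. This gives \eqref{eq:dual}, and shows that the supremum in the lemma is at most $2b$.

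Conversely, the functions $t\mapsto\E_t\,g(Y_1)$ form a subspace of $C(\Theta)$ containing the constants. Suppose that $R_a$ is at distance $b_a>0$ from it. By the Hahn--Banach and Riesz theorems, some signed measure $\xi$ of norm one annihilates the subspace and has $\int R_a\,d\xi=b_a$. Its total mass is zero, so $\xi=(G-G')/2$ for two priors. These satisfy $P_G=P_{G'}$ and $\int R_a\,d(G-G')=2b_a$. Taking the supremum over $a$ completes the proof.

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Lower bound.}
Take $G,G'$ with $P_G=P_{G'}$ and a rule $a$, and let $\htheta_i(Y)=a(Y_i)$. Draw the $\theta_i$ i.i.d.\ from $G$, or i.i.d.\ from $G'$. The law of $Y$ is the same in both cases. The realized error is an average of i.i.d.\ variables in $[0,1]$, so it is within $1/(2\sqrt n)$ in $L^1$ of $\int R_a\,dG$, or of $\int R_a\,dG'$. The two Bayes risks of any $T$ therefore average at least $\frac12\int R_a\,d(G-G')-1/(2\sqrt n)$. By Lemma \ref{lem:dual}, $\cE_n(M)\ge\cE_n(1)\ge b-1/(2\sqrt n)$.

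\paragraph{Upper bound, step 1: reduction to a prior.}
Fix $n$ and the estimators, and write $L_s=L(\theta,\htheta_s(Y))$. For $T$ with values in $[0,1]^M$, let $r(\theta,T)=\E_\theta\max_s|T_s-L_s|$. The functions $r(\cdot,T)$ are equicontinuous on $\Theta^n$. So the supremum over $\theta$ is approximated, uniformly in $T$, by a maximum over a finite set. On a finite set, the vectors that dominate some $r(\cdot,T)$ form a convex set, because $r$ is convex in $T$. Separating this set from the vectors with all coordinates below the minimax value gives a prior whose Bayes risk equals that value.

It therefore suffices to bound the Bayes risk uniformly over finitely supported priors. Fix such a prior and $\epsilon\in(0,1/4]$, and take $\lambda$ from Lemma \ref{lem:dual}.

\paragraph{Step 2: revealing a few coordinates.}
Choose a set $\cX\subset\Theta$ of $m=m(\epsilon)$ points, and round each $\theta_i$ to $X_i\in\cX$ so that $\max_a|\ell(\theta_i,a)-\ell(X_i,a)|\le\epsilon$. Let $\Lambda_s=L(X,\htheta_s(Y))$, so that $|\Lambda_s-L_s|\le\epsilon$. Draw $K=\lceil2\log(2M)/\epsilon^2\rceil$ indices uniformly with replacement, and let $\tilde\Lambda_s$ be the average of the corresponding terms of $\Lambda_s$. Hoeffding's maximal inequality, applied given $(\theta,Y)$, yields
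\[
\E\max_s|\tilde\Lambda_s-\Lambda_s|\le\sqrt{\log(2M)/(2K)}\le\epsilon/2.
\]
Fix a realization of the indices for which this bound holds, and let $U$ list the $X_i$ at these indices. Define $\mu_s(Y,U)=\E[\Lambda_s\,|\,Y,U]$. As $\tilde\Lambda_s$ is a function of $(Y,U)$, Jensen's inequality gives $\E\max_s|\mu_s-\tilde\Lambda_s|\le\epsilon/2$. Hence
\begin{equation}
\label{eq:reveal}
\E\max_s|L_s-\mu_s(Y,U)|\le2\epsilon.
\end{equation}
Lemma \ref{lem:influence} applies to $U$, and to each pair $(U,X_j)$, with the bound
\[
\delta=\sqrt{2(K+1)\log m+4}\,(\kappa/n)^{1/4}.
\]
For fixed $\epsilon$, we have $\delta\to0$ when $\log M=o(\sqrt n)$.

\paragraph{Step 3: comparing two posterior draws.}
Given $Y$, draw $U'$ from $\pi(\cdot|Y)$ independently of $U$. Let $p_j(Y,u)$ be the law of $X_j$ given $Y$ and $U=u$, defined arbitrarily where it is not determined. Define $p_j(Y_{-i},u)$ likewise. For laws $p,p'$ on $\cX$, let
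\[
d(p,p')=\max_{a\in\cA}\sum_x\ell(x,a)\big(p(x)-p'(x)\big).
\]
This lies in $[-1,1]$, and is $1$-Lipschitz in total variation in each argument. Let $d_j=d(p_j(Y,U),p_j(Y,U'))$ and $D=n^{-1}\sum_jd_j$. Then
\begin{equation}
\label{eq:dominate}
\mu_s(Y,U)-\mu_s(Y,U')\le D\quad\text{for all } s.
\end{equation}
Put $B=2b+4\epsilon$. Since $b\le1/2$, we have $B\le2$. We claim that
\begin{equation}
\label{eq:claim}
\E(D-B)_+^2\le(4\lambda+18)\delta=:\gamma^2.
\end{equation}

Define $D^{(i)}$ like $D$, with $Y_{-i}$ in place of $Y$ in each $p_j$. Any two laws $\alpha,\beta$ of a pair $(u,x)$ satisfy $\sum_u\alpha(u)\TV(\alpha(\cdot|u),\beta(\cdot|u))\le2\TV(\alpha,\beta)$. So Lemma \ref{lem:influence}, applied to $(U,X_j)$, gives
\[
\frac1n\sum_i\E\,\TV\big(p_j(Y,U),p_j(Y_{-i},U)\big)\le2\delta\quad\text{for each } j.
\]
As $(Y,U')$ has the same law as $(Y,U)$, it follows that $n^{-1}\sum_i\E|D-D^{(i)}|\le4\delta$. Let $W_i=(D^{(i)}-B)_+$, which lies in $[0,1]$ and is a function of $(Y_{-i},U,U')$. Using $|d_i-B|\le3$,
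\begin{equation}
\label{eq:cavity}
\E(D-B)_+^2=\frac1n\sum_i\E\big[(d_i-B)(D-B)_+\big]\le\frac1n\sum_i\E\big[(d_i-B)W_i\big]+12\delta.
\end{equation}

Fix $i$ and condition on $Y_{-i}$. Let $\alpha$ be the conditional law of $U$, and $G_u$ that of $\theta_i$ given $U=u$. Because $U$ is a function of $\theta$, the pair $(\theta_i,Y_i)$ has law $G_u(dt)P_t(dy)$ given $U=u$. Write $Q_u=P_{G_u}$ and $Q=\sum_u\alpha(u)Q_u$. Let $\tau_i$ be the total variation distance between the law of $(U,Y_i)$ and the product of its marginals, so that
\[
\tau_i=\sum_u\alpha(u)\TV(Q_u,Q)=\E\big[\TV(\pi(\cdot|Y),\alpha)\,\big|\,Y_{-i}\big].
\]
The law of $(Y_i,U,U')$ is at distance $\tau_i$ from $\alpha(u)\alpha(u')Q_u(dy)$, and $(d_i-B)W_i$ lies in $[-3,1]$. Suppressing $Y_{-i}$ in the notation, we obtain
\[
\E\big[(d_i-B)W_i\,\big|\,Y_{-i}\big]\le4\tau_i+\sum_{u,u'}\alpha(u)\alpha(u')W_i(u,u')\Big[\int d\big(p_i(y,u),p_i(y,u')\big)\,Q_u(dy)-B\Big].
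\]
For fixed $u,u'$, let $a(y)$ be a measurable maximizer in the definition of $d$. The integral is then a difference of two terms. The first is within $\epsilon$ of $\int R_a\,dG_u$. In the second, replacing $Q_u$ by $Q_{u'}$ costs at most $\TV(Q_u,Q_{u'})$, and leaves a quantity within $\epsilon$ of $\int R_a\,dG_{u'}$. By \eqref{eq:dual}, the square bracket is at most $(2\lambda+1)\TV(Q_u,Q_{u'})$. Also,
\[
\sum_{u,u'}\alpha(u)\alpha(u')\TV(Q_u,Q_{u'})\le2\tau_i.
\]
Thus $\E[(d_i-B)W_i]\le(4\lambda+6)\E\tau_i$. By Lemma \ref{lem:influence}, the $\E\tau_i$ average at most $\delta$, and \eqref{eq:cavity} gives \eqref{eq:claim}.

\paragraph{Step 4: the estimates.}
For general $M$, take $T_s=\E[\mu_s(Y,U)\,|\,Y]$. By Jensen's inequality, \eqref{eq:dominate}, \eqref{eq:claim}, and the symmetry between $U$ and $U'$, we have $\E\max_s|\mu_s(Y,U)-T_s|\le B+2\gamma$. With \eqref{eq:reveal}, the Bayes risk is at most $2b+6\epsilon+2\gamma$.

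For $M=1$, write $\mu=\mu_1(Y,U)$ and $\mu'=\mu_1(Y,U')$. Let $q(Y)$ be the lower conditional $\epsilon$-quantile of $\mu$, so that $\P(\mu<q\,|\,Y)\le\epsilon\le\P(\mu\le q\,|\,Y)$. Restricting to the event $\mu'\le q$ gives
\[
\epsilon\,\E(\mu-q-B)_+\le\E(\mu-\mu'-B)_+\le\gamma.
\]
Take $T=\min\{q+B/2,1\}$. Then $|\mu-T|\le B/2+(\mu-q-B)_++1\{\mu<q\}$. With \eqref{eq:reveal}, the Bayes risk is at most $b+5\epsilon+\gamma/\epsilon$.

Neither bound depends on the prior or on the estimators. Letting $n\to\infty$ and then $\epsilon\to0$ completes the proof.

\subsection{Proof of Proposition \ref{prop:identifiable}}

In each case the densities are positive and continuous in $t$. Scheff\'e's lemma gives continuity in total variation. Let $\nu$ have density proportional to the minimum of the densities over $t\in\Theta$. Then $\nu$ is equivalent to each $P_t$, and $d\nu/dP_t$ is uniformly bounded.

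Now suppose that $P_G=P_{G'}$, and let $\xi=G-G'$. In case (i), with log-partition function $\psi$, the entire function $y\mapsto\int e^{ty-\psi(t)}\,d\xi(t)$ vanishes on the support. If the support has a limit point, it vanishes identically, so $\xi=0$. If the support is $\{0,1,2,\ldots\}$, then $\xi=0$ because polynomials in $e^t$ are dense in $C(\Theta)$.

In case (ii), the characteristic function of the noise is nonzero near the origin. The Fourier transform of $\xi$ thus vanishes there, and it is entire, so $\xi=0$.

In case (iii), the joint characteristic function of the half-sum and half-difference of the pair gives $\int e^{\mathrm{i}\omega\mu-v(\omega^2+\zeta^2)/4}\,d\xi=0$ for all real $\omega,\zeta$. So the entire function $(\omega,x)\mapsto\int e^{\mathrm{i}\omega\mu-vx}\,d\xi$ vanishes on an open subset of $\R^2$, and again $\xi=0$.

\subsection{Proof of Proposition \ref{prop:binomial}}

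Assumption \ref{ass:overlap} holds with $\nu$ a point mass at zero, so we need only compute $b$. The functions $t\mapsto\E_t\,g(Y_1)$ are exactly the polynomials of degree at most $r$. Modulo these, $R_a(t)$ equals
\[
-2t^{r+1}\sum_{y=0}^r(-1)^{r-y}\binom ry a(y).
\]
The sum has modulus at most $2^{r-1}$, with equality when $a(y)$ is the parity of $y$. By Chebyshev's theorem, on an interval of length $2c$, the uniform distance from $t^{r+1}$ to the polynomials of degree at most $r$ is $c^{r+1}/2^r$. Hence $b=c^{r+1}$.

\subsection{Proof of Theorem \ref{thm:additive}}

We first prove an approximation lemma, by the Beurling--Pollard argument from spectral synthesis \citep{kahane}.

\begin{lemma}
\label{lem:fourier}
If $\phi'$ vanishes at every real zero of $\phi$, then for each $\eta>0$ there is a $k\in L^1(\R)$ with $\int|zf(z)-(k*f)(z)|\,dz\le\eta$.
\end{lemma}

\begin{proof}
By Plancherel and Cauchy--Schwarz, a compactly supported Lipschitz function $u$ is the Fourier transform of a function with $L^1$ norm at most $C(\|u\|_2+\|u'\|_2)$. The transform of $zf(z)$ is $-\mathrm{i}\phi'$, which is Lipschitz because $\sigma^2<\infty$. By Fej\'er's theorem, for large $H$, the function $\psi(\omega)=-\mathrm{i}\phi'(\omega)(1-|\omega|/H)_+$ is the transform of a function within $\eta/2$ of $zf(z)$ in $L^1$.

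Let $E$ be the set of zeros of $\phi$ in $[-H,H]$, and let $\chi(\omega)=\min\{1,(2-\mathrm{dist}(\omega,E)/\delta)_+\}$, with $\chi=0$ if $E$ is empty. Since $\psi$ is Lipschitz and vanishes on $E$, the function $\psi\chi$ and its derivative are bounded uniformly in $\delta$. Both vanish almost everywhere outside $\{0<\mathrm{dist}(\cdot,E)<2\delta\}$, a set whose measure tends to zero with $\delta$. So for small $\delta$, $\psi\chi$ is the transform of a function with $L^1$ norm at most $\eta/2$.

Finally, $\phi$ is bounded away from zero on the support of $\psi(1-\chi)$. Thus $\psi(1-\chi)/\phi$, extended by zero, is Lipschitz with compact support, and is the transform of some $k\in L^1$. The real part of $k$ has the stated property.
\end{proof}

\paragraph{Sufficiency, step 1: reduction to a prior.}
Write $\htheta(Y)-Y=\rho(Y)h(Y)$ with $\|h\|_2^2\le n$. Then
\[
L=\|Z\|_2^2/n+2\rho\Lambda+\rho^2,\quad\text{where }\Lambda=\langle Z,h(Y)\rangle/n.
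\]
The first term tends to $\sigma^2$ in $L^1$. It remains to estimate $\Lambda$ with vanishing $L^1$ error, uniformly in $\theta$ and $h$.

Fix $\epsilon>0$, and choose $A>0$ with $\E[Z_1^2;|Z_1|>A]\le\epsilon^2$. The statistics with $|T|\le A$ form a weak$^*$ compact convex subset of $L^\infty(\R^n)$. On this set, $T\mapsto\E_\theta|T-\Lambda|$ is a supremum of continuous affine maps, hence convex and lower semicontinuous. By the finite intersection property, it suffices to consider finitely many $\theta$. By the separation argument in the proof of Theorem \ref{thm:main}, it then suffices to bound the Bayes risk under a finitely supported prior.

Let $\bar Z_i$ be $Z_i$ clipped to $[-A,A]$, let $\bar\Lambda=\langle\bar Z,h\rangle/n$, and take $T=\E[\bar\Lambda\,|\,Y]$. Then $|T|\le A$, and $\E|\Lambda-\bar\Lambda|\le\epsilon$ by Cauchy--Schwarz.

\paragraph{Step 2: revealing a few coordinates.}
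Let $X_i=\lfloor\theta_i/\epsilon\rfloor\bmod m$. Let $\tilde Z_i$ be the difference between $Y_i$ and the nearest point of $\epsilon(X_i+m\mathbb Z)$, clipped to $[-A,A]$. Then $|\tilde Z_i-\bar Z_i|\le\epsilon$ whenever $|Z_i|\le(m/2-1)\epsilon$. So we can choose $m=m(\epsilon)$ with $\E(\tilde Z_i-\bar Z_i)^2\le4\epsilon^2$.

The average of $\tilde Z_ih_i$ over $K=\lceil A^2/\epsilon^2\rceil$ independent uniform indices has conditional variance at most $\epsilon^2$. It is therefore within $3\epsilon$ of $\bar\Lambda$ in $L^1$. Fix indices for which this holds, and let $U$ list the corresponding $X_i$. As in \eqref{eq:reveal},
\[
\E\big|\bar\Lambda-\E[\bar\Lambda\,|\,Y,U]\big|\le6\epsilon.
\]
Let $\Delta_i=\E[Z_i|Y,U]-\E[Z_i|Y]$, and define $\bar\Delta_i$ likewise from $\bar Z_i$. We have $|\bar\Delta_i|\le2A$ and $\E|\bar\Delta_i|\le\E|\Delta_i|+2\epsilon^2/A$. By Cauchy--Schwarz,
\begin{equation}
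\label{eq:addbound}
\E\big|\E[\bar\Lambda\,|\,Y,U]-T\big|\le\Big(\frac1n\sum_i\E\bar\Delta_i^2\Big)^{1/2}\le\Big(4\epsilon^2+\frac{2A}{n}\sum_i\E|\Delta_i|\Big)^{1/2}.
\end{equation}

\paragraph{Step 3: shifting one observation.}
Take $k$ from Lemma \ref{lem:fourier} with $\eta=\epsilon^2/A$. Let $q_u(y)$ be the joint density of $(U,Y)$, let $q=\sum_uq_u$, and let $\pi(u|y)=q_u(y)/q(y)$. Write $e_i$ for the $i$th basis vector. Averaging the lemma over the prior gives
\[
\sum_u\int\Big|q_u(y)\,\E[Z_i|y,u]-\int k(v)\,q_u(y-ve_i)\,dv\Big|\,dy\le\eta.
\]
The same bound holds with $q(y)\E[Z_i|y]$ and $q(y-ve_i)$, without the sum over $u$. Multiplying that version by $\pi(u|y)$ and subtracting, we get
\begin{align}
\E|\Delta_i|&\le2\eta+\int|k(v)|\sum_u\int\big|q_u(y-ve_i)-\pi(u|y)\,q(y-ve_i)\big|\,dy\,dv\nonumber\\
&=2\eta+\int|k(v)|\ \E\big\|\pi(\cdot|Y)-\pi(\cdot|Y+ve_i)\big\|_1\,dv.
\label{eq:shift}
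\end{align}

We now repeat the argument of Lemma \ref{lem:influence} with the bounded score $F(u,y)=\|e_u-\pi(\cdot|y)\|_2^2\in[0,2]$. Since $f>0$, the ratios $w_i=f(Z_i-v)/f(Z_i)$ are i.i.d.\ with mean one, and
\[
\E\big\|\pi(\cdot|Y)-\pi(\cdot|Y+ve_i)\big\|_2^2=\E F(U,Y+ve_i)-\E F(U,Y)=\E\big[F(U,Y)(w_i-1)\big].
\]
The average over $i$ is at most $2\E|n^{-1}\sum_iw_i-1|$. This bound is at most $4$, does not depend on the prior or on $h$, and tends to zero for each $v$. Since $U$ takes at most $m^K$ values, \eqref{eq:shift} and dominated convergence give $n^{-1}\sum_i\E|\Delta_i|\le2\eta+o(1)$.

Thus \eqref{eq:addbound} is at most $3\epsilon+o(1)$. Altogether $\E|T-\Lambda|\le10\epsilon+o(1)$, which proves sufficiency.

\paragraph{Necessity.}
Suppose that $\phi(\omega)=0$, so $\omega\ne0$. Let $H$ be a positive multiple of $2\pi/|\omega|$, and let $G_\pm$ have density $(1\pm\cos\omega t)/(2H)$ on $[-H,H]$. The two marginal densities of $Y_1$ differ by $H^{-1}\int_{-H}^H\cos(\omega t)f(y-t)\,dt$. The same integral over all of $\R$ is zero. Hence the $L^1$ norm of the difference is at most $H^{-1}$ times the integral of $f(y-t)$ over the pairs $(y,t)$ with exactly one member in $[-H,H]$. This is at most $2\E|Z_1|/H$.

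Let $\htheta_i(Y)=Y_i+\cos(\omega Y_i+\alpha)$. Under $G_\pm$ we have $\E e^{\mathrm{i}\omega\theta_1}=\pm1/2$ and $\E e^{2\mathrm{i}\omega\theta_1}=0$. Also $\E[Z_1e^{\mathrm{i}\omega Z_1}]=-\mathrm{i}\phi'(\omega)$. For a suitable phase $\alpha$, it follows that
\[
\E\big(Z_1+\cos(\omega Y_1+\alpha)\big)^2=\sigma^2+\tfrac12\pm|\phi'(\omega)|.
\]
With the $\theta_i$ i.i.d.\ from $G_\pm$, the law of $L$ does not depend on $H$, and $L$ converges in $L^1$ to these two values. For fixed $n$, the two laws of $Y$ merge in total variation as $H\to\infty$. So the two Bayes risks of any $T$ average at least $|\phi'(\omega)|-o(1)$. Since $\rho\le1$, the lower bound follows.

\subsection{Proof of Theorem \ref{thm:refit}}

Run the procedure with $R=J$. The law of $Y_i^j$ is $(1-\beta_j)P_{\theta_i}+\beta_j\nu$ with $\beta_j\le JK/n$; call its $\nu$-density $q_{ij}$. Given $Y^j$, the pairs $(1\{i\in I_j\},Y_i^{j-1})$ are independent across $i$. The event $i\in I_j$ has conditional probability $K/(nq_{ij}(Y_i^j))$, and on this event $Y_i^{j-1}$ has its unconditional law. The conditional mean of the unclipped $S_j$ thus differs from $L(\theta,a^j)$, in $L^1$, by at most
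\[
\frac1n\sum_i\int\max_a\big|\E\,k(Y_i^{j-1},y,a)-\ell(\theta_i,a)\,q_{ij}(y)\big|\,d\nu(y)\le4\epsilon+O(1/n),
\]
by \eqref{eq:kernel}. Its conditional variance has mean at most $\|k\|_\infty^2/K\le\epsilon^2$.

Choose $X_i\in\cX$ with $\chi_{X_i}(\theta_i)>0$, and let $v^*$ be the unit vector with entries $1\{X_i=x\}/\sqrt n$. Then $\langle z^j,v^*\rangle$ is within $\epsilon$ of $L(\theta,a^j)$. So $\xi_j=S_j-\langle z^j,v^*\rangle$, which lies in $[-1,1]$, satisfies $\E\xi_j^2\le\E|\xi_j|\le6\epsilon+O(1/n)$.

Let $\zeta_j=\langle z^j,v-v^*\rangle$, with $v$ taken just before update $j$. As $\|z^j\|_2^2\le m$, that update increases $\|v-v^*\|_2^2$ by at most
\[
\frac{2\zeta_j(\xi_j-\zeta_j)+(\xi_j-\zeta_j)^2}{m}=\frac{\xi_j^2-\zeta_j^2}{m}.
\]
Summing gives $\sum_j\zeta_j^2\le m+\sum_j\xi_j^2$. Hence the $\zeta_j$ are bounded uniformly in $n$, and $J^{-1}\sum_j\E|\zeta_j|\le\sqrt{7\epsilon}+o(1)$.

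Finally, $\zeta_j$ is the value of $T-\langle z^0,v^*\rangle$ when the procedure is applied to the data $Y^j$ with $R=J-j$. By Assumption \ref{ass:overlap}, the $\chi^2$ divergence of the law of $Y^j$ from that of $Y$ is at most $(1+\kappa\beta_j^2)^n-1=O(1/n)$. So we may replace $Y^j$ by $Y$ at a cost of $o(1)$. Averaging over $j$ corresponds to drawing $R$ uniformly, which proves the theorem.

\subsection{Proof of Proposition \ref{prop:counter}}

In both parts, draw a codebook of $N+1$ independent uniform words from $\Theta^n$, and let $\theta$ be a uniformly chosen entry. Call an entry \emph{compatible} if it gives $Y$ positive probability. In both models, all compatible entries have the same likelihood, so the posterior given the codebook and $Y$ is uniform on them. We bound the Bayes risk averaged over codebooks; some fixed codebook then attains the bound.

(i) The matrix $(P_t(y))_{t,y}$ is invertible, and so are its Kronecker powers. Hence every function of $\theta$ has an unbiased estimate. Take $N=\lceil(3/2)^n\rceil$, and let $\htheta(Y)$ be the first compatible entry. Each false entry is compatible with probability $(2/3)^n$, independently. So there is exactly one compatible false entry with probability tending to $1/e$. On this event, the two compatible entries differ in a fraction $D$ of coordinates, where $D$ has mean $1/2$. The realized error is then $0$ or $D$ with equal posterior probability, so any $T$ has conditional risk at least $D/2$. The limit $1/(4e)$ follows.

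(ii) The model is identifiable, and $\nu$ may be the point mass at ``missing''. Take $N=\lceil2^{n/2+c\sqrt n}\rceil$, and let $\htheta_s(Y)$ be the $s$th compatible entry, or any word if there is none. With probability tending to some $p>0$, the number of observed coordinates exceeds $n/2$ by between $c\sqrt n/3$ and $2c\sqrt n/3$. On this event, with probability tending to one, the number of compatible entries lies between $2^{c\sqrt n/4}$ and $2^{c\sqrt n}$. Then $\theta=\htheta_s(Y)$ for some $s$.

An independent posterior draw $\theta'$ is, with conditional probability tending to one, a different entry. Such an entry is uniform on the missing coordinates, so with conditional probability tending to one it differs from $\theta$ in at least $n/5$ places. In that case $L(\theta,\htheta_s(Y))=0$ and $L(\theta',\htheta_s(Y))\ge1/5$, so $T_s$ misses these two values by a total of at least $1/5$. Since $\theta$ and $\theta'$ are exchangeable, the Bayes risk is at least $p/10-o(1)$.

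\begin{thebibliography}{99}
\small

\bibitem[Averkamp and Houdr\'e(2006)]{ah}
R.~Averkamp and C.~Houdr\'e. Stein estimation for infinitely divisible laws. \emph{ESAIM: Probability and Statistics}, 10, 2006.

\bibitem[Barber(2020)]{barber}
R.~F. Barber. Is distribution-free inference possible for binary regression? \emph{Electronic Journal of Statistics}, 14, 2020.

\bibitem[Bellec and Zhang(2021)]{bz}
P.~C. Bellec and C.-H. Zhang. Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Annals of Statistics}, 49, 2021.

\bibitem[Breiman(1992)]{breiman}
L.~Breiman. The little bootstrap and other methods for dimensionality selection in regression: X-fixed prediction error. \emph{Journal of the American Statistical Association}, 87, 1992.

\bibitem[Cauchois et~al.(2021)]{cad}
M.~Cauchois, A.~Ali, and J.~Duchi. A comment and erratum on ``Excess optimism: How biased is the apparent error of an estimator tuned by SURE?'' arXiv:2112.14353, 2021.

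\bibitem[Cesa-Bianchi et~al.(1996)]{clw}
N.~Cesa-Bianchi, P.~M. Long, and M.~K. Warmuth. Worst-case quadratic loss bounds for prediction using linear functions and gradient descent. \emph{IEEE Transactions on Neural Networks}, 7, 1996.

\bibitem[Chattopadhyay et~al.(2026)]{clp}
S.~Chattopadhyay, S.~Liu, and S.~Panigrahi. On the optimality of antithetic randomization for cross-validation. arXiv:2608.08089, 2026.

\bibitem[Coja-Oghlan et~al.(2018)]{ckpz}
A.~Coja-Oghlan, F.~Krzakala, W.~Perkins, and L.~Zdeborov\'a. Information-theoretic thresholds from the cavity method. \emph{Advances in Mathematics}, 333, 2018.

\bibitem[Efron(1986)]{efron}
B.~Efron. How biased is the apparent error rate of a prediction rule? \emph{Journal of the American Statistical Association}, 81, 1986.

\bibitem[Hudson(1978)]{hudson}
H.~M. Hudson. A natural identity for exponential families with applications in multiparameter estimation. \emph{Annals of Statistics}, 6, 1978.

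\bibitem[Kahane(1970)]{kahane}
J.-P. Kahane. \emph{S\'eries de Fourier absolument convergentes}. Springer, 1970.

\bibitem[Mikkelsen and Hansen(2018)]{mh}
F.~R. Mikkelsen and N.~R. Hansen. Degrees of freedom for piecewise Lipschitz estimators. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 54, 2018.

\bibitem[Montanari(2008)]{montanari}
A.~Montanari. Estimating random variables from random sparse observations. \emph{European Transactions on Telecommunications}, 19, 2008.

\bibitem[Neufeld et~al.(2024)]{thinning}
A.~Neufeld, A.~Dharamshi, L.~L. Gao, and D.~Witten. Data thinning for convolution-closed distributions. \emph{Journal of Machine Learning Research}, 25, 2024.

\bibitem[O'Donnell(2014)]{odonnell}
R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[Oliveira et~al.(2021)]{olt}
N.~L. Oliveira, J.~Lei, and R.~J. Tibshirani. Unbiased risk estimation in the normal means problem via coupled bootstrap techniques. arXiv:2111.09447, 2021.

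\bibitem[Ordentlich et~al.(2013)]{ovw}
E.~Ordentlich, K.~Viswanathan, and M.~J. Weinberger. Twice-universal denoising. \emph{IEEE Transactions on Information Theory}, 59, 2013.

\bibitem[Polyanskiy and Wu(2019)]{pw}
Y.~Polyanskiy and Y.~Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616, 2019.

\bibitem[Raphan and Simoncelli(2011)]{rs}
M.~Raphan and E.~P. Simoncelli. Least squares estimation without priors or supervision. \emph{Neural Computation}, 23, 2011.

\bibitem[Stein(1981)]{stein}
C.~Stein. Estimation of the mean of a multivariate normal distribution. \emph{Annals of Statistics}, 9, 1981.

\bibitem[Tian(2020)]{tian}
X.~Tian. Prediction error after model search. \emph{Annals of Statistics}, 48, 2020.

\bibitem[Tibshirani and Rosset(2019)]{tr}
R.~J. Tibshirani and S.~Rosset. Excess optimism: How biased is the apparent error of an estimator tuned by SURE? \emph{Journal of the American Statistical Association}, 114, 2019. arXiv:1612.09415.

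\bibitem[Ye(1998)]{ye}
J.~Ye. On measuring and correcting the effects of data mining and model selection. \emph{Journal of the American Statistical Association}, 93, 1998.

\end{thebibliography}

\end{document}
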